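# Green's formula and Cauchy's theorem in the full range of Young's integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cufí and Verdera proved Green's formula for an arbitrary rectifiable loop γ and a function f defined only on the loop and on the set where its winding number is nonzero. We remove rectifiability. It suffices that γ and f∘γ have finite p- and q-variation with 1/p+1/q>1, or that one of them has bounded variation. This range of exponents is optimal. We also prove the endpoint integrability of the winding number: it lies in L^{2/p} for every loop of finite p-variation, p<2.

## 1. Introduction

Let 𝕋=ℝ/ℤ. A *loop* is a continuous map γ:𝕋→ℂ. We write
$$K=\gamma(\mathbb T),\qquad u(z)=\operatorname{Ind}(\gamma,z),\qquad D=\{z\notin K:u(z)\ne0\},$$
and u(U) for the value of u on a component U of ℂ∖K. Derivatives are distributional.

For 1≤p<∞, let $V_p$ be the space of continuous functions g on 𝕋 with
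$$\|g\|_p=\sup\Big(\sum_I|\Delta_I g|^p\Big)^{1/p}<\infty .$$
The supremum is over finite families of non-overlapping arcs, and $\Delta_Ig$ is the increment of g along I. Let $V_\infty$ be the space of all continuous functions, with the supremum norm.

### Previous results

Cufí and Verdera [CV], following Nöbeling and Michael [M], proved that
$$\int_\gamma f\,dz=2i\int_D u\,\bar\partial f\,dA \tag{1}$$
if γ is rectifiable, f is continuous on K∪D, and $\bar\partial f\in L^2(D)$. They note that $u\bar\partial f\in L^1(D)$ is enough.

The results I know for non-rectifiable curves restrict the curve to be simple, or require regularity of the integrand across the curve.

* Harrison–Norton [HN] and Kats [K] treat simple fractal curves and integrands with a prescribed modulus of continuity.
* Boedihardjo–Geng [BG] prove Green's formula for Jordan curves in $V_p$, p<2, and integrands in $C^1(\mathbb R^2)$.
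* Züst [Z] and Hajłasz–Mirra–Schikorra [HMS] allow self-intersecting Hölder curves, for forms that are Hölder or smooth on the plane.
* Sauzedde [S] proves the area formula $\int x\,dy=\int u\,dA$ under Young's condition on the two coordinates. Antonelli–Young [AY] prove it for a class of ½-Hölder curves.

For a loop in $V_p$, p<2, it is known that $u\in L^r$ for r<2/p [G]. More generally this holds for r<1/p+1/q if the coordinates lie in $V_p$ and $V_q$ [S]. See [O, DI, Z] for the corresponding open range for Hölder maps. To my knowledge the endpoint was known only for rectifiable loops [BP]; compare the discussion of endpoints in [DI].

### New results

Call (p,q) *admissible* if either 1≤p,q<∞ and 1/p+1/q>1, or (p,q) is (1,∞) or (∞,1). Line integrals are Riemann–Stieltjes integrals. Put $T_k(t)=\max(-k,\min(t,k))$.

**Theorem 1.** *Let (p,q) be admissible and let γ∈V_p be a loop. Let f be continuous on K∪D, with f∘γ∈V_q and $\bar\partial f\in L^2(U)$ for each component U of D. Then $\sum_U|\int_U\bar\partial f\,dA|<\infty$, and*
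$$\int_\gamma f\,dz=2i\lim_{k\to\infty}\sum_{U\subset D}T_k(u(U))\int_U\bar\partial f\,dA. \tag{2}$$
*In particular:*

(a) *If $u\bar\partial f\in L^1(D)$, then (1) holds.*

(b) *If $\bar\partial f\in L^2(D)$, then $\int_\gamma f\,dz=2i\lim_k\int_DT_k(u)\,\bar\partial f\,dA$.*

(c) *If f is holomorphic in D, then $\int_\gamma f\,dz=0$.*

The loop may have arbitrary self-intersections and positive area. No modulus of continuity is imposed on f, and u need not be integrable.

**Theorem 2.** *Let 1≤p,q<∞ and s=1/p+1/q>1. Every loop c=(a,b) in ℝ² with a∈V_p and b∈V_q satisfies*
$$\int_{\mathbb R^2\setminus c(\mathbb T)}|\operatorname{Ind}(c,y)|^s\,dy\le C_{p,q}\|a\|_p\|b\|_q .$$

A circle traversed many times shows that s cannot be increased. For p=q<2 we get $u\in L^{2/p}$. Hölder's inequality and Theorem 1(a) then give the following.

**Corollary 3.** *Let (p,q) be admissible with p<2. If γ∈V_p, f is continuous on K∪D, f∘γ∈V_q and $\bar\partial f\in L^{2/(2-p)}(D)$, then (1) holds with an absolutely convergent integral.*

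The case (p,q)=(1,∞) is exactly the theorem of Cufí and Verdera. For p>1, the hypothesis on f∘γ holds for some admissible q whenever $f|_K$ is Hölder of exponent greater than p−1.

Section 7 shows that Theorem 1 fails for every non-admissible pair. It also shows that $L^2(U)$ cannot be replaced by $L^1(U)$, although it can when γ is rectifiable.

The proof in [CV] uses a decomposition into Jordan curves with summable lengths. We instead split the line integral into integrals over the boundaries of the components of ℂ∖K (Theorem 8). The main step is a topological estimate, Proposition 5, which controls the unbounded weights u(U).

## 2. Preliminaries

We use three elementary or standard facts. For the first two see [Y] and [FV, Chapters 5–6].

**(Y)** If (p,q) is admissible, a∈V_p and b∈V_q, then $\int b\,da$ exists and equals $-\int a\,db$. If $a_n\to a$ uniformly and $\sup\|a_n\|_p<\infty$, then $\int b\,da_n\to\int b\,da$.

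**(R)** For finite p,q put
$$\rho(v)=\max(|v_1|^p,|v_2|^q),\qquad v\in\mathbb R^2 .$$
If c=(a,b) and $\|a\|_p^p=\|b\|_q^q=1/3$, then after reparametrization
$$\rho(c(t)-c(t'))\le|t-t'|,\qquad t,t'\in[0,1]. \tag{3}$$
Indeed, take as new time $\|a\|^p_{p,[0,t]}+\|b\|^q_{q,[0,t]}+\lambda t$, for a suitable λ>0.

**(I)** Let $g_1$ be obtained from a continuous real function g by affine interpolation on a family of disjoint open arcs. Then every finite family of increments of $g_1$ over non-overlapping arcs is also such a family for g. To see this, move each point t of an interpolation arc to the first time in the closed arc at which g equals $g_1(t)$. This preserves order. The same applies to 𝕋-valued functions, using real lifts.

## 3. The endpoint inequality

The telescoping step below adapts a device from [ASW]. The last step follows the usual proof of the dyadic Wolff inequality.

**Proof of Theorem 2.** We may assume that a and b are nonconstant and, by scaling each coordinate, that (3) holds. We must bound the integral by a constant. Let μ be the image under c of Lebesgue measure on [0,1], and let m=max(p,q). Note that 1<s≤2.

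*Rectangles.* Consider the two dyadic grids
$$\{2^{-j}([0,1)+l+(-1)^j\tau):j,l\in\mathbb Z\},\qquad\tau\in\{0,1/3\}.$$
An interval of length less than $2^{-j}/3$ lies in an interval of length $2^{-j}$ from one of them. Products of these grids give four nested systems of rectangles, in which generation k∈ℤ has sides $2^{-\lfloor k/p\rfloor}$ and $2^{-\lfloor k/q\rfloor}$. Such a rectangle has area comparable to $2^{-ks}$. Rectangles are labelled by their generation.

Put $\kappa=7^{-m}/2$. Every set $\{v:\rho(v-x)\le R\}$, R>0, lies in a rectangle of one of the systems whose generation k satisfies $R\ge\kappa2^{-k}$. It suffices to take the largest k with $2^{-k}\ge7^mR$.

For Q of generation k, let $N_Q$ be the largest number of non-overlapping intervals [t,t′]⊂[0,1] such that
$$c([t,t'])\subset Q,\qquad\rho(c(t')-c(t))\ge\kappa2^{-k}.$$
By (3),
$$N_Q\le\kappa^{-1}2^k\mu(Q). \tag{4}$$

*A pointwise bound.* Suppose |Ind(c,y)|=w. There are w non-overlapping intervals on each of which c starts on the horizontal line through y and ends on the vertical line through y. If such an interval starts at t, put R=ρ(c(t)−y). Then ρ(c(·)−c(t)) reaches R on the interval; stop when it first does. The stopped arc and y both lie in $\{v:\rho(v-c(t))\le R\}$. Hence
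$$|\operatorname{Ind}(c,y)|\le\sum_{\text{four systems}}\ \sum_QN_Q1_Q(y).$$
Fix one system. Let $\mathcal Q_k$ be its k-th generation, and put $S_k=\sum_{Q\in\mathcal Q_k}N_Q1_Q$ and $S=\sum_kS_k$. It remains to bound $\int S^s$.

*Telescoping.* Put $\kappa_1=3^{-m}\kappa$. Fix j so large that, for all k, rectangles of generation k+j have ρ-diameter less than $\kappa_12^{-k}$.

Let $Q\in\mathcal Q_k$, and let $Q'\in\mathcal Q_{k+j}$ lie in Q. Each interval counted by $N_Q$ spends time at least $\kappa_12^{-k}$ outside Q′. This is clear if its image misses $\overline{Q'}$. Otherwise split it at its first and last visits to $\overline{Q'}$, and use (3) together with
$$\rho(v+v'+v'')\le3^m\max(\rho(v),\rho(v'),\rho(v'')).$$
Thus $\mu(Q')\le\mu(Q)-\kappa_12^{-k}N_Q$. By concavity of $t^{s-1}$,
$$\sum_{Q'\subset Q}\mu(Q')^s\le\mu(Q)\big(\mu(Q)-\kappa_12^{-k}N_Q\big)^{s-1}\le\mu(Q)^s-(s-1)\kappa_12^{-k}N_Q\mu(Q)^{s-1}.$$
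The sums $\sum_{Q\in\mathcal Q_k}\mu(Q)^s$ lie in [0,1]. Summing over Q and k therefore gives
$$\sum_k\sum_{Q\in\mathcal Q_k}2^{-k}N_Q\,\mu(Q)^{s-1}\le\frac{j}{(s-1)\kappa_1}. \tag{5}$$

*Conclusion.* For $Q\in\mathcal Q_k$ and l≥k, (4) gives $\int_QS_l\le C2^{l(1-s)}\mu(Q)$. Since s>1, the mean of $\sum_{l\ge k}S_l$ over Q is at most $C2^k\mu(Q)$. We also have the elementary inequality
$$S^s\le s\sum_kS_k\Big(\sum_{l\ge k}S_l\Big)^{s-1}.$$
Jensen's inequality on each Q now gives
$$\int S^s\le C\sum_k\sum_{Q\in\mathcal Q_k}N_Q2^{-ks}\big(2^k\mu(Q)\big)^{s-1},$$
which is bounded by (5). ∎

For real a∈V_1, let $N_a(x)=\#\{t:a(t)=x\}$. By Banach's indicatrix theorem, $\int N_a=\|a\|_1$. For finite exponents the next lemma is in [S].

**Lemma 4.** *Let (p,q) be admissible and let c=(a,b) be a loop with a∈V_p and b∈V_q. Then c(𝕋) has zero area, Ind(c,·) is integrable, and $\int a\,db=\int\operatorname{Ind}(c,y)\,dy$.*

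**Proof.** For finite exponents assume (3). For a partition of [0,1] into n equal intervals I, the rectangles a(I)×b(I) cover the curve. In every admissible case their total area tends to zero.

The formula holds for the corresponding inscribed polygons $c_n$. Their line integrals are trapezoidal sums, which converge to $\int a\,db$. The functions $\operatorname{Ind}(c_n,\cdot)$ have uniformly bounded supports and converge almost everywhere to Ind(c,·). For finite exponents they are bounded in $L^s$, by (I) and Theorem 2. If p=1 they are dominated almost everywhere by $N_a(y_1)$, and q=1 is symmetric. So they converge in $L^1$. ∎

## 4. A topological estimate

For continuous h:𝕋→𝕋, let $\Delta_Ih$ be the increment of a real lift along the arc I. For ε≥0 define the truncated variation
$$\Lambda_\varepsilon(h)=\sup\sum_I(|\Delta_Ih|-\varepsilon)_+ ,$$
the supremum being over finite families of non-overlapping arcs. Thus $\Lambda_0$ is the total variation. If h′ is uniformly within η<1/2 of h, then
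$$\Lambda_{\varepsilon+2\eta}(h')\le\Lambda_\varepsilon(h). \tag{6}$$

Let γ be any loop and let θ:K→𝕋 be continuous. Choose a point $z_U$ in each bounded component U of ℂ∖K. By Eilenberg's theorem [B, Chapter IV], there are unique integers $d_U$, only finitely many nonzero, such that
$$\theta(z)=g(z)+\frac1{2\pi}\sum_Ud_U\arg(z-z_U)\pmod 1$$
for some continuous g:K→ℝ. They do not depend on the points $z_U$, and depend only on the homotopy class of θ. For every loop β in K,
$$\deg(\theta\circ\beta)=\sum_Ud_U\operatorname{Ind}(\beta,z_U). \tag{7}$$

**Proposition 5.** *For each δ>0 there is ε∈(0,1/32) with the following property. For every loop γ, every continuous θ:K→𝕋 and every 1-Lipschitz H:ℝ→ℝ with H(0)=0,*
$$\sum_U|d_U|\le16\Lambda_\varepsilon,\qquad\Big|\sum_Ud_UH(u(U))\Big|\le\min\big(5\cdot16^\delta\Lambda_\varepsilon^{1+\delta},\ 4\Lambda_0\big),$$
*where the truncated variations are those of θ∘γ.*

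We extend θ to the sphere with point singularities and cancel these in pairs. Each round removes all but a small fraction of them, while multiplying the truncated variation by at most 5.

**Proof.**

*Step 1: configurations.* A *configuration* consists of

* a finite set Z⊂ℂ;
* a continuous map θ:S²∖Z→𝕋 with local degree $d_z=\pm1$ at each z∈Z;
* a loop γ in S²∖Z.

Necessarily $\sum d_z=0$. Define u on Z, up to an additive constant, by letting u(z)−u(z′) be the winding number of (γ−z)/(γ−z′) about 0. Put
$$n=\#Z,\qquad W=\sup_{\operatorname{Lip}H\le1}\Big|\sum_{z\in Z}d_zH(u(z))\Big|.$$
The number W is well defined, and is unchanged by homotopies of γ in S²∖Z.

The data of the proposition give an *initial configuration*. Assign to the unbounded component the integer $-\sum d_U$. In each component U choose $|d_U|$ distinct points, with the sign of $d_U$, and let Z be the set of all these points. The rational function $R=\prod_{z\in Z}(\cdot-z)^{d_z}$ equals 1 at infinity. On K, the map θ−(arg R)/2π has a continuous real lift. Extending that lift to S² extends θ to S²∖Z.

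In this configuration $n\ge\sum|d_U|$, and W bounds the second expression in the proposition. Moreover, K separates every positive point of Z from every negative point.

*Step 2: the graph of level arcs.* Fix an integer M>8, a number 0≤ε<1/(4M), and any configuration with n>0 and $\Lambda:=\Lambda_\varepsilon(\theta\circ\gamma)<\infty$.

Modify θ in small discs disjoint from γ so that it equals $d_z\arg(\cdot-z)/2\pi$ near each z∈Z. Then approximate it uniformly by a smooth map, unchanged near Z. By (6), we may assume that θ is smooth and that
$$\Lambda_{\varepsilon'}(\theta\circ\gamma)\le\Lambda\quad\text{for some }\varepsilon'<1/(4M).$$

By Sard's theorem, choose $t_0$ so that all the numbers $t_j=t_0+j/M$ and $t_j+1/(2M)$, j∈ℤ/M, are regular values. A regular level set consists of closed curves and of arcs. By orientation, each arc joins a positive point of Z to a negative one. Discard the closed curves.

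The arcs of levels $t_j$ form a bipartite graph on S², possibly disconnected. It has n vertices, all of degree M, and Mn/2 edges. Each vertex has exactly one *corner of type j*, between the edges of levels $t_j$ and $t_{j+1}$.

Let $k_B$ be the number of corners of a face B, and let χ(B)≤1 be its Euler characteristic. Euler's formula gives $\sum_B\chi(B)=2-n+Mn/2$, so
$$\sum_B(k_B-2\chi(B))=2n-4 .$$
Call B *good* if it is a disc with two corners. Such a face contributes 0. Every other face contributes at least $k_B/2$, because $k_B$ is even. Therefore
$$\text{at most }4n\text{ corners belong to faces that are not good.} \tag{8}$$

A good face B is a Jordan domain bounded by two edges, of levels $t_j$ and $t_{j+1}$ for some j. We say that B has type j; so do both of its corners. The edges join a positive vertex $z_B^+$ to a negative vertex $z_B^-$.

Identify $\overline B\setminus\{z_B^\pm\}$ homeomorphically with the strip [0,1]×ℝ, the edge of level $t_j$ being {0}×ℝ. On the strip θ has a real lift. Looking near $z_B^+$, we see that the lift can be taken equal to $t_j$ on the first edge and $t_j+1/M$ on the second.

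*Step 3: the initial configuration satisfies n≤16Λ.* Let B be a good face of type j. The arc of level $t_j+1/(2M)$ starting at $z_B^+$ stays in B and ends at $z_B^-$. Since K separates these vertices, it meets this middle arc and both edges of B.

So there is a parameter arc, with interior mapped into B, on which γ runs from an edge to the middle arc. On it $|\Delta(\theta\circ\gamma)|=1/(2M)$. These parameter arcs do not overlap for different faces, so there are at most 4MΛ good faces. By (8) there are at least (M−4)n/2≥Mn/4. Hence n≤16Λ.

*Step 4: cancellation.* Return to an arbitrary configuration as in Step 2. We show that either W=0, or there is a configuration (Z′,θ′,γ′) with
$$n'\le8n/M,\qquad\Lambda_{\varepsilon'}(\theta'\circ\gamma')\le5\Lambda,\qquad W\le W'+4\Lambda. \tag{9}$$

If γ lies in one good face, it is null-homotopic and W=0. Otherwise, for a good face B, call the components of γ⁻¹(B) *visits*. A visit is a *crossing* if its endpoints are mapped to different edges of B. The increment of θ∘γ is ±1/M on a crossing and 0 on any other visit.

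Let $L_j$ be the total number of crossings of good faces of type j. Then $\sum_jL_j\le2M\Lambda$. Let $n_j$ be the number of vertices whose corner of type j is not in a good face. By (8), $\sum_jn_j\le4n$. Fewer than M/2 indices violate each of the inequalities
$$L_j\le4\Lambda,\qquad n_j\le8n/M,$$
so we can fix j satisfying both. For the rest of this step, B ranges over the good faces of type j. Their closures are pairwise disjoint.

Define γ′ by replacing γ, on each visit to each B, by the affine path with the same endpoints in strip coordinates. The oscillations of γ on the visits tend to zero, since $\gamma(\mathbb T)\cap\overline B$ is compact in the strip. Thus γ′ and the straight-line homotopy from γ to γ′ are continuous. The homotopy avoids Z, so u on Z is unchanged.

Let x be the first strip coordinate. Let $\xi_B$ equal x mod 1 on the strip and 0 elsewhere. This is a continuous map $S^2\setminus\{z_B^\pm\}\to\mathbb T$ with local degrees ±1 at $z_B^\pm$. Its degree along γ′ is therefore $u(z_B^+)-u(z_B^-)$. This degree is also the signed number of crossings of B. Consequently
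$$\sum_B|u(z_B^+)-u(z_B^-)|\le L_j\le4\Lambda. \tag{10}$$

Define $\theta'=t_j+(1/M-1)x$ mod 1 on each strip, and θ′=θ elsewhere. This map is continuous and homotopic to $\theta-\sum_B\xi_B$. So it has local degree zero at each $z_B^\pm$. After a modification in small discs disjoint from γ′, it extends over these points.

Let Z′ consist of the remaining $n_j$ vertices. The first inequality in (9) holds by the choice of j, and the third follows from (10).

For the second, let $h_1$ be the affine interpolation of θ∘γ on the modified visits. By (I), $\Lambda_{\varepsilon'}(h_1)\le\Lambda$. The difference $\theta'\circ\gamma'-h_1=-\sum_B\xi_B\circ\gamma'$ has total variation $L_j$. Hence $\Lambda_{\varepsilon'}(\theta'\circ\gamma')\le\Lambda+L_j\le5\Lambda$.

*Step 5: iteration.* For every configuration, every ε∈[0,1/(4M)) and every integer k≥0,
$$n<(M/8)^k\quad\Longrightarrow\quad W\le(5^k-1)\Lambda_\varepsilon(\theta\circ\gamma). \tag{11}$$
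This is trivial when n=0, and so for k=0. The inductive step follows from (9), since $4+5(5^{k-1}-1)=5^k-1$.

Apply (11) to the initial configuration, assuming n>0. Taking M>8n, k=1 and ε=0 gives $W\le4\Lambda_0$.

Finally, given δ, choose M with $(M/8)^\delta\ge5$ and put ε=1/(8M). The least k with $n<(M/8)^k$ satisfies $5^k\le5n^\delta$. So $W\le5n^\delta\Lambda_\varepsilon$, and Step 3 completes the proof. ∎

## 5. A single complementary component

Let U be a bounded component of ℂ∖K. Since K is a locally connected continuum, U is simply connected, and a Riemann map φ:𝔻→U extends continuously to $\overline{\mathbb D}$. This is the Carathéodory–Torhorst theorem [P, Chapter 9].

Put $\beta_U(t)=\varphi(e^{2\pi it})$. This is a loop in K. By the argument principle, its index is 1 on U and 0 on the other components of ℂ∖K. It may visit the points of K in a very different order from γ, but it has almost the same regularity.

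**Lemma 6.** *Let X:K→ℝ be continuous with X∘γ∈V_p, p<∞. Then $X\circ\beta_U\in V_{p'}$ for every p′>p. If p=1, then $X\circ\beta_U\in V_1$.*

**Proof.** Put a=X∘γ and $g=X\circ\beta_U$. For h>0, let $\nu_a(x,h)$ be the largest number of non-overlapping arcs whose endpoints a maps onto {x,x+h}. Define $\nu_g$ likewise. We claim that
$$\nu_g(x,3h)\le2\nu_a(x,h)+2\nu_a(x+2h,h). \tag{12}$$

Suppose the left side is N>0. Then there are N points in cyclic order at which g alternates between x and x+3h.

Consider the components of K∩{X≤x+h} that meet {X=x}, and the components of K∩{X≥x+2h} that meet {X=x+3h}. These continua are pairwise disjoint. Each of the first kind contains an arc of γ along which X goes from x to x+h, and similarly for the second kind. So their number m is at most $\nu_a(x,h)+\nu_a(x+2h,h)$.

Label each of the N points by the continuum containing its image under $\beta_U$. Consecutive labels differ.

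There is no subsequence E,E′,E,E′ with E≠E′. Otherwise the two corresponding chords of 𝔻 would cross. Their images under φ could be closed up by paths in small neighbourhoods of E and E′, respectively. This would give two planar loops meeting exactly once, transversally, which is impossible.

A word in m letters with these two properties has length at most 2m−1 [DS]. This proves (12).

Reparametrize γ so that $|\Delta_Ia|^p\le C|I|$. Then
$$\nu_a(x,h)\le Ch^{-p}|\{t:x<a(t)<x+h\}|,$$
and so $\int\nu_a(x,h)\,dx\le Ch^{1-p}$. For any finite family of non-overlapping arcs, the intermediate value theorem and (12) give
$$\sum_I(|\Delta_Ig|-3h)_+\le\int\nu_g(x,3h)\,dx\le4Ch^{1-p}.$$
If p=1, let h→0. For p′>p, multiply by $h^{p'-2}$ and integrate over 0<h<osc X. The left side becomes a positive constant times $\sum|\Delta_Ig|^{p'}$, and the right side is finite. ∎

Hence, if (p,q) is admissible, γ∈V_p, f∈C(K) and f∘γ∈V_q, then $\beta_U\in V_{p'}$ and $f\circ\beta_U\in V_{q'}$ for some admissible pair (p′,q′). In particular $\int_{\beta_U}f\,dz$ exists.

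**Lemma 7.** *If in addition f is continuous on $\overline U$ and $\bar\partial f\in L^2(U)$, then*
$$\int_{\beta_U}f\,dz=2i\int_U\bar\partial f\,dA.$$

**Proof.** The function g=f∘φ is continuous on $\overline{\mathbb D}$, and
$$\bar\partial g=((\bar\partial f)\circ\varphi)\,\overline{\varphi'}\in L^2(\mathbb D).$$
For r<1 put $\varphi_r(\zeta)=\varphi(r\zeta)$. Green's formula on the disc, justified by mollifying on smaller discs, gives
$$\int_{\partial\mathbb D}g\,d\varphi_r=2i\int_{\mathbb D}\bar\partial g\ \varphi_r'\,dA .$$

On the circle, $\varphi_r$ is a Poisson average of rotations of $\beta_U$. So $\|\varphi_r\|_{p'}\le\|\beta_U\|_{p'}$, and $\varphi_r\to\beta_U$ uniformly as r→1. By (Y), the left side tends to $\int_{\beta_U}f\,dz$.

Since U has finite area, $\varphi_r'\to\varphi'$ in $L^2(\mathbb D)$. The right side therefore tends to
$$2i\int_{\mathbb D}((\bar\partial f)\circ\varphi)\,|\varphi'|^2\,dA=2i\int_U\bar\partial f\,dA.\qquad∎$$

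## 6. Decomposition of the line integral

**Theorem 8.** *Let (p,q) be admissible, γ∈V_p, f∈C(K) and f∘γ∈V_q. Then, summing over the bounded components of ℂ∖K,*
$$\sum_U\Big|\int_{\beta_U}f\,dz\Big|<\infty,\qquad\int_\gamma f\,dz=\lim_{k\to\infty}\sum_UT_k(u(U))\int_{\beta_U}f\,dz .$$

**Proof.** Take real and imaginary parts, and integrate by parts if necessary. It then suffices to treat the form X dY, where X,Y∈C(K) are real, a=X∘γ∈V_p, b=Y∘γ∈V_q, and (p,q) is admissible with p≤q. We may assume that X and Y are nonconstant.

Put F=(X,Y) and c=F∘γ. By Lemma 4, F(K) has zero area. For y∉F(K), let $d_U(y)$ be the integers attached in Section 4 to the map arg(F−y)/2π on K. By (7),
$$d_U(y)=\operatorname{Ind}(F\circ\beta_U,y),\qquad\sum_Ud_U(y)u(U)=\operatorname{Ind}(c,y).$$
These functions vanish outside the convex hull of F(K). Lemmas 4 and 6 give
$$\int_{\beta_U}X\,dY=\int d_U(y)\,dy,\qquad\int_\gamma X\,dY=\int\sum_Ud_U(y)u(U)\,dy .$$
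For each y only finitely many $d_U(y)$ are nonzero. By Fubini's theorem and dominated convergence, it is enough to show that
$$\sum_U|d_U(y)|\quad\text{and}\quad\sup_k\Big|\sum_Ud_U(y)T_k(u(U))\Big| \tag{13}$$
are locally integrable on ℝ². To bound them we may apply Proposition 5 to any map homotopic to arg(F−y)/2π.

*Case 1: q<∞.* After scaling X and Y, assume (3). Choose δ>0 with 1+δ<s=1/p+1/q, and take ε from Proposition 5. Define Θ:ℝ²∖{0}→𝕋 by
$$\Theta(v)=\frac1{2\pi}\arg\big(\operatorname{sgn}(v_1)|v_1|^p+i\operatorname{sgn}(v_2)|v_2|^q\big).$$
It is homotopic to (arg v)/2π. It is invariant under the dilations $(v_1,v_2)\mapsto(\lambda^{1/p}v_1,\lambda^{1/q}v_2)$, which multiply ρ by λ. By compactness of {ρ=1}, there is κ∈(0,1) such that, for v≠0,
$$\rho(w)\le\kappa\rho(v)\quad\Longrightarrow\quad\rho(v+w)\le2\rho(v)\ \text{ and }\ \operatorname{dist}(\Theta(v+w),\Theta(v))\le\varepsilon/4 .$$

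Fix y∉F(K), and partition [0,1] by
$$t_0=0,\qquad t_{i+1}=\min\big(1,\ t_i+\kappa\rho(c(t_i)-y)\big).$$
By (3), each interval except possibly the last contributes at least κ/2 to
$$\Phi(y)=\int_0^1\frac{dt}{\rho(c(t)-y)} .$$
So there are at most 1+2Φ(y)/κ intervals. The map Θ(c−y) is within ε/2 of its affine interpolation on this partition, and the interpolation has variation at most ε/4 on each interval. By (6),
$$\Lambda_\varepsilon(\Theta(c-y))\le1+2\Phi(y)/\kappa .$$

Proposition 5, applied to θ=Θ(F−y), bounds both functions in (13) by $C(1+\Phi)^{1+\delta}$. Since $|\{\rho<r\}|=4r^s$, we have $1/\rho\in L^{1+\delta}_{\rm loc}$. Minkowski's inequality gives $\Phi\in L^{1+\delta}_{\rm loc}$, as required.

*Case 2: (p,q)=(1,∞).* Fix y∉F(K). Take η>0 so small that the segment $[y_1-\eta,y_1+\eta]\times\{y_2\}$ misses F(K). Let ψ equal 1 to the left of $y_1-\eta$, equal 0 to the right of $y_1+\eta$, and be affine in between.

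On the complement of the segment define $\Theta(v)=\psi(v_1)$ mod 1 if $v_2>y_2$, and Θ(v)=0 otherwise. This map is continuous and has degree one around the segment. So θ=Θ∘F is homotopic to arg(F−y)/2π. By the indicatrix theorem,
$$\Lambda_0(\theta\circ\gamma)\le\|\psi\circ a\|_1=\frac1{2\eta}\int_{y_1-\eta}^{y_1+\eta}N_a(x)\,dx .$$
Apply Proposition 5, use $\Lambda_\varepsilon\le\Lambda_0$, and let η→0. For almost every y, both functions in (13) are at most $16N_a(y_1)$, which is locally integrable. ∎

**Proof of Theorem 1.** Apply Theorem 8. Components with u(U)=0 do not contribute to the weighted sum, and Lemma 7 applies to all the others. This gives the summability and (2). Statement (a) follows by dominated convergence. Statement (b) follows because D is bounded, so that $\bar\partial f\in L^1(D)$. Statement (c) is immediate. ∎

**Remark.** If γ is rectifiable, so is each $\beta_U$, by Lemma 6. The $L^1$ form of the theorem in [CV], applied to $\beta_U$, can then replace Lemma 7. So for rectifiable loops, (2) holds as soon as $\bar\partial f\in L^1(U)$ for each component U of D. No global integrability assumption is needed.

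## 7. Sharpness

### The exponents

If (p,q) is not admissible, there are finite exponents $1<p_0\le p$ and $1<q_0\le q$ with $1/p_0+1/q_0=1$. The spaces $V_p$ increase with p, so it suffices to consider 1<p<∞ and q=p/(p−1).

For these exponents the Riemann–Stieltjes integral need not exist. The following examples show that changing the definition of the integral cannot save the formula.

Let γ go once around the unit circle, then along a path σ in the closed disc, then back along σ. Then D=𝔻∖σ and u=1 on D. Riemann sums that use the same partition and tags on σ and on its reverse converge to $\int_{|z|=1}f\,dz$. This is also the value of any extension of the line integral that is additive and changes sign under reversal.

*The case 1<p<2.* Let σ be a segment followed by a von Koch arc $\sigma_0:[0,1]\to\mathbb D$ with $|\sigma_0(t)-\sigma_0(t')|\asymp|t-t'|^{1/p}$. The image μ of Lebesgue measure under $\sigma_0$ satisfies $\mu(B(z,r))\le Cr^p$. Hence its Cauchy transform
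$$f(z)=\int\frac{d\mu(w)}{z-w}$$
is Hölder of exponent p−1 on the plane. Thus γ∈V_p, f∘γ∈V_q, and f is holomorphic in D. But $\int_{|z|=1}f\,dz=2\pi i$, so even Cauchy's theorem fails.

*The case 2≤p<∞.* Let σ be a segment followed by the following Peano curve, which fills a square in 𝔻. Start with a diagonal of the square. At step n, cut each current rectangle into three congruent ones, and replace its diagonal by a zigzag of three diagonals. Divide the width if ⌊n/p⌋>⌊(n−1)/p⌋, and the height otherwise.

After n steps there are $3^n$ rectangles, of width at most $3\cdot3^{-n/p}$ and height at most $3^{-n/q}$. So Re γ∈V_p and Im γ∈V_q⊂V_p. For f(z)=Im z, the left side of (1) is −π. The right side is −|D|, and |D|<π.

### The local integrability

**Proposition 9.** *There are a Jordan domain U and a function $f\in C(\overline U)$ with f=0 on ∂U, $\bar\partial f\in L^1(U)$ and $\int_U\bar\partial f\,dA\ne0$.*

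**Proof.** Let U∋0 be a Jordan domain whose harmonic measure ω at 0 is carried by a set of zero length. The von Koch snowflake is an example [GM, Chapter VI]. Fix r with {|z|≤2r}⊂U, a small η>0, and numbers $\eta_n>0$ with $\sum_{n\ge1}n\eta_n\le\eta$.

Choose compact sets $E_n\subset\partial U$ of zero length with $\omega(E_n)>1-\eta_n$. Cover $E_n$ by finitely many discs with small sum of radii. This yields a Lipschitz function $0\le\chi_n\le1$ such that

* $\chi_n=0$ on an open neighbourhood $O_n$ of $E_n$;
* $\chi_n=1$ at distance at least r/n from ∂U;
* $\int|\nabla\chi_n|\,dA<\eta_n$.

Choose continuous boundary data with values in [0,n], equal to 0 on $E_n$ and to n off $O_n$. Let $G_n$ be holomorphic in U, with $G_n(0)$ real and with real part the harmonic extension of these data. Then $0\le G_n(0)\le n\eta_n$. By Harnack's inequality, $\sum G_n$ converges locally uniformly.

Put $\Pi=\prod_n\chi_ne^{-G_n}$. Each factor has modulus at most 1, and the modulus of the n-th has upper limit at most $e^{-n}$ at every boundary point. So Π extends continuously by zero to ∂U. Also $\int_U|\bar\partial\Pi|\,dA\le\eta$, the function Π is holomorphic on {|z|<r}, and $\Pi(0)\ge e^{-\eta}$.

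Let $f(z)=\Pi(z)\,\bar z/\max(|z|,r)^2$. The second factor is bounded by 1/r, and its $\bar\partial$-derivative is $r^{-2}1_{\{|z|<r\}}$. Hence $\bar\partial f\in L^1(U)$, and by the mean value property
$$\Big|\int_U\bar\partial f\,dA\Big|\ge\pi e^{-\eta}-\eta/r ,$$
which is positive for small η. ∎

I do not know whether $L^2(U)$ in Theorem 1 can be replaced by $L^t(U)$ for every t>1.

## References

[AY] G. Antonelli, R. Young, *Area of Hölder curves and coarea formula on the Heisenberg group*, arXiv:2605.15987.

[ASW] R. Ayoush, D. Stolyarov, M. Wojciechowski, *Sobolev martingales*, Rev. Mat. Iberoam. 37 (2021).

[B] R. B. Burckel, *An Introduction to Classical Complex Analysis*, Vol. 1, 1979.

[BG] H. Boedihardjo, X. Geng, *Simple piecewise geodesic interpolation of simple and Jordan curves with applications*, arXiv:1309.1576.

[BP] T. Banchoff, W. Pohl, *A generalization of the isoperimetric inequality*, J. Differential Geom. 6 (1971).

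[CV] J. Cufí, J. Verdera, *A general form of Green Formula and Cauchy Integral Theorem*, arXiv:1306.6832.

[DI] C. De Lellis, D. Inauen, *Fractional Sobolev regularity for the Brouwer degree*, arXiv:1702.02075.

[DS] H. Davenport, A. Schinzel, *A combinatorial problem connected with differential equations*, Amer. J. Math. 87 (1965).

[FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge, 2010.

[G] G. Galvin, *An elementary proof of an isoperimetric inequality for paths with finite p-variation*, arXiv:1801.00303.

[GM] J. Garnett, D. Marshall, *Harmonic Measure*, Cambridge, 2005.

[HMS] P. Hajłasz, J. Mirra, A. Schikorra, *Hölder continuous mappings, differential forms and the Heisenberg groups*, arXiv:2503.11506.

[HN] J. Harrison, A. Norton, *The Gauss–Green theorem for fractal boundaries*, Duke Math. J. 67 (1992).

[K] B. A. Kats, *The Stieltjes integral along fractal curve*, Le Matematiche 54 (1999), 159–173.

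[M] J. H. Michael, *An approximation to a rectifiable plane curve*, J. London Math. Soc. 30 (1955).

[O] H. Olbermann, *Integrability of the Brouwer degree for irregular arguments*, arXiv:1508.06858.

[P] Ch. Pommerenke, *Univalent Functions*, Göttingen, 1975.

[S] I. Sauzedde, *Lévy area without approximation*, arXiv:2101.03992.

[Y] L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936).

[Z] R. Züst, *Functions of bounded fractional variation and fractal currents*, arXiv:1802.07125.
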